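\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\norm}{{\mathbf N}}
\newcommand{\bad}{{\operatorname{bad}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
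\numberwithin{equation}{section}

\begin{document}

\title[Discrete sets and Diophantine models]{Short constructions of discrete
Diophantine sets and Diophantine models over large subrings of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11G05}
\keywords{Hilbert's Tenth Problem, Diophantine model, elliptic curve,
Runge's method, norm equation}

\begin{abstract}
We give short proofs of both main theorems of Poonen and Shlapentokh on rings
of $\calS$-integers in a number field $K$. The first provides an infinite,
$\pp$-adically closed and discrete Diophantine set when $K$ is totally real or
CM, with $\calS$ of density close to $1$. The second provides an infinite
Diophantine set that is discrete at every place, and a Diophantine model of
$\Z$, when some elliptic curve over $K$ has rank $1$; here $\calS$ is arbitrary
outside a set of density $0$. We do not use Siegel's theorem, Serre's open
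image theorem, the theory of complex multiplication, Vinogradov's estimates, or
the Diophantine definability of valuation rings in $K$. Beyond the basic theory
of number fields, heights and elliptic curves, we need only the Chebotarev
Density Theorem.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matijasevi\v{c}, the solvability
of polynomial equations in integers is undecidable. The usual way to carry this
negative answer to Hilbert's Tenth Problem over to another ring is to reproduce
the arithmetic of $\Z$ there by means of equations, in the following sense.

\begin{definition}
Let $R$ be a subring of a number field. A subset of $R^k$ is {\em Diophantine
over $R$} if it is a coordinate projection of the zero set in some $R^{k+n}$ of
a polynomial over $R$. A {\em Diophantine model of $\Z$ over $R$} is a bijection
from $\Z$ to a Diophantine set that carries the graphs of addition and
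multiplication to Diophantine sets.
\end{definition}

Mazur \cite[p.~257]{mazur} asked a question about the topology of rational
points, a positive answer to which would prevent an infinite Diophantine subset
of a number field $K$ from being discrete in a completion of $K$. Poonen and
Shlapentokh \cite{PS} showed that such sets, as well as models of $\Z$, do exist
over certain large subrings of $K$.

\begin{definition}
Write $\calP_K$ for the set of nonzero prime ideals of $\OO_K$. Given
$\calS\subseteq\calP_K$, possibly infinite, let $\OO_{K,\calS}$ be the ring of
elements of $K$ that are integral at each prime outside $\calS$. The {\em
density} of $\calS$ is the limit, if there is one, of the proportion of the
primes of norm at most $X$ that lie in $\calS$. We call $\calS$ {\em recursive}
if membership in $\calS$, or equivalently in $\OO_{K,\calS}$, is decidable.
\end{definition}

We reprove the two main results of \cite{PS}, which are Theorems 1.8 and 1.9
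there. A {\em CM field} is a totally complex quadratic extension of a totally
real number field.

\begin{theorem}
\label{T:norm}
Suppose that $K$ is totally real or CM, that $\pp\in\calP_K$, and that
$\varepsilon>0$. There is a recursive set $\calS\subseteq\calP_K$ of density
greater than $1-\varepsilon$, with $\pp\in\calS$, such that some infinite
Diophantine subset of $\OO_{K,\calS}$ is closed and discrete in $K_\pp$.
\end{theorem}

\begin{theorem}
\label{T:elliptic}
Suppose that some elliptic curve over the number field $K$ has rank $1$. For
each of the following assertions there are disjoint recursive sets
$\calT_1,\calT_2\subseteq\calP_K$ of density $0$ such that the assertion holds
whenever $\calT_1\subseteq\calS\subseteq\calP_K-\calT_2$.
\begin{enumerate}
\item Some infinite Diophantine subset of $\OO_{K,\calS}$ is discrete in $K_v$
for every place $v$ of $K$.
\item The ring $\Z$ has a Diophantine model over $\OO_{K,\calS}$.
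\end{enumerate}
\end{theorem}

Theorem~\ref{T:elliptic} grew out of Poonen's work over $\Q$ \cite{poonen}.
Versions for complementary subrings appear in \cite{EE} and \cite{EES}; the
latter paper takes its density and equidistribution lemmas from \cite{PS}. The
hypothesis on $K$ is now known always to hold \cite{KP, zywina}. Very recently
Bhargava and Burungale \cite{BB1, BB2}, following \cite{openai}, gave a
Diophantine definition of $\Z$ in every totally real number field, and in every
number field over which the $abc$ conjecture holds. Those results are much
deeper, resting on height bounds from Shimura curves and on theorems of
Green--Tao type. None of the results in this paragraph is used below.

For Theorem~\ref{T:elliptic} we keep the plan of \cite{poonen}: invert the primes
in the denominators of a sparse sequence of multiples $\ell_iP$ of a point $P$,
and withhold one prime for each minimal unwanted multiple. As in \cite{PS}, the
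points $\ell_iP$ converge to $P$ at the finite places, and the model is read
from valuations at two primes. What changes is that each deep input is replaced
by a short argument.
\begin{itemize}
\item A pigeonhole argument in the manner of Runge replaces Siegel's theorem. It
also leaves no exceptional indices to keep track of
(Proposition~\ref{P:orders}).
\item One inertia element at each of a set of ordinary primes replaces the open
image theorem and its analogue for complex multiplication. All curves are
treated alike (Lemma~\ref{L:sieve}).
\item Passing to a subsequence replaces the equidistribution of prime multiples,
and with it Vinogradov's estimates (Section~\ref{S:discrete}).
\item The two valuations record $i$ and $i^2$, so multiplication comes from one
identity, with no auxiliary structure. Both primes are put in $\calT_2$, which
makes their valuation rings easy to define (Section~\ref{S:model}).
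\end{itemize}
One sequence $(\ell_i)$, subject to one congruence and one inequality, serves for
both parts.

For Theorem~\ref{T:norm} we use the pair of norm equations from \cite{PS}, but
over the maximal totally real subfield of $K$ and not over $\Q$. Then
Shlapentokh's theorem \cite{shlapentokh} on defining $\OO_{K,\calS}\cap\Q$ is not
needed, and Northcott's theorem replaces the analysis of the divisors of the
solutions.

\section{Using Units and Norms}

\subsection{Preliminary facts}

This subsection is used for both theorems. Let $R=\OO_{K,\calS}$. As $K$ is not
algebraically closed, finitely many equations over $R$, joined by ``and'' or
``or'', can be combined into one. The first part of the next lemma goes back to
Denef and Lipshitz \cite{DL}.

\begin{lemma}
\label{L:basic}
Suppose that $\qq$ and $\qq'$ are distinct primes outside $\calS$. Then $R-\{0\}$
and $\{\,(x,y)\in R^2: y\ne0,\ \ord_\qq(x/y)\ge0\,\}$ are Diophantine over $R$.
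\end{lemma}

\begin{proof}
Let $\pi$ and $\pi'$ generate positive powers of $\qq$ and $\qq'$. The elements
of $1+\pi R$ are units at $\qq$, and every ideal of $R$ prime to $\qq$ contains
one of them; likewise for $\qq'$. Every nonzero ideal is the product of an ideal
prime to $\qq$ and an ideal prime to $\qq'$. Hence $y\ne0$ if and only if $y$
divides $(1+\pi a)(1+\pi'b)$ for some $a,b\in R$. For such $y$, we have
$\ord_\qq(x/y)\ge0$ if and only if $y$ divides $(1+\pi a)x$ for some $a\in R$.
\end{proof}

So if $\calS$ omits two primes, we may delete finitely many points from a
Diophantine set. We may also use variables ranging over $K$, written as
fractions, or over a finite extension of $K$, written in a basis.

Let $\|\cdot\|_v$ be the absolute values of $K$, normalized as usual for the
product formula, and let $h(a)=\sum_v\log\max(1,\|a\|_v)$. Recall that $h$ is
invariant under automorphisms of $K$, that $h(1/a)=h(a)$, that
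$h(a-b)\le h(a)+h(b)+O(1)$, and that $h(f(a))=(\deg f)h(a)+O(1)$ for a fixed
nonzero polynomial $f$. By Northcott's theorem, a set of bounded height in a
number field is finite.

\subsection{Notation and assumptions}

Let $K$, $\pp$, $\varepsilon$ be as in Theorem~\ref{T:norm}. We regard number
fields as subfields of $\C$. A compositum of totally real and CM fields is
totally real or CM, and on such a field $z\mapsto\bar z$ is an automorphism that
commutes with every embedding in $\C$.
\begin{itemize}
\item $F$ is the maximal totally real subfield of $K$. The primes of $F$ and $\Q$
below $\pp$ are $\pp_F$ and $p$.
\item $n=[K:\Q]$, and $d$ is an odd prime greater than $n$ and $2/\varepsilon$.
\item $M_1$ and $M_2$ are cyclic extensions of $\Q$ of degree $d$, hence totally
real, with $p$ inert in $M_1$ and split in $M_2$. (Chebotarev's theorem for
$\Q(\zeta_d,p^{1/d})$ gives primes $\ell_1,\ell_2\ne p$, both $1$ modulo $d$,
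such that $p$ is a $d$-th power modulo $\ell_2$ but not modulo $\ell_1$. Take
$M_i\subseteq\Q(\zeta_{\ell_i})$.)
\item $\theta\in\OO_{M_1}$ generates the residue field at $p$, and $g\in\Z[t]$ is
its minimal polynomial. Thus $g$ has degree $d$ and is irreducible modulo $p$.
\item $\calW$ is the set of rational primes that are inert in $M_2$ and modulo
which $g$ is irreducible.
\item $\calS$ is the set of primes of $K$ above $\pp_F$ or above a prime of
$\calW$, and $R=\OO_{K,\calS}$.
\end{itemize}

The set $\calS$ is recursive, contains $\pp$, and is stable under conjugation.
Every residue degree of $K$ is less than $d$, hence prime to $d$. So $\calS$
differs by a finite set from the set of primes inert in both $KM_1$ and $KM_2$.
By Chebotarev's theorem it has a density, which lies between $1-2/d>1-\varepsilon$
and $1-1/d$. For the same reason $g$ stays irreducible modulo each $\qq\in\calS$.
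Thus each such $\qq$ is inert in $K(\theta)$, and
\begin{equation}
\label{E:noroot}
\ord_\qq g(a)\le0\qquad\text{for all $a\in K$ and $\qq\in\calS$.}
\end{equation}

\subsection{Descent to the real subfield}

The next proof is a short form of the method of Denef and Lipshitz \cite{DL}, as
adapted to large rings by Shlapentokh \cite{shlapentokh}; compare also
\cite{poonenrank}.

\begin{proposition}
\label{P:real}
The set $R\cap F$ is Diophantine over $R$.
\end{proposition}

\begin{proof}
Let $w$ be the number of roots of unity in $K(\theta)$, and put
\[
U=\{\,z^w: z\in R[\theta],\ N_{K(\theta)/K}(z)=1\,\}.
\]
Such a $z$, having norm $1$, is a unit at the primes above $\calS$ because the
primes of $\calS$ are inert, and at all other primes because it is integral over
$R$. So $z/\bar z$ is an algebraic integer with all conjugates on the unit
circle, that is, a root of unity. Hence the elements of $U$ are real. By
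Dirichlet's unit theorem, $U$ contains all powers of some
$\eta\in\Z[\theta]^*$ of infinite order.

Choose an integer $c>0$ such that $|g(t)|\ge1$ for all complex $t$ with
$|t|\ge c$. Put $J=\{0,2c,4c,\dots,2nc\}$ and $G(t)=\prod_{j\in J}g(t+j)$. Let $Y$
be the set of $a\in R$ for which there exist $u,v\in U$, with $u\ne1$, such that
\begin{equation}
\label{E:vertical}
G(a)\mid u-1\quad\text{and}\quad (u-1)^2\mid v-1-a(u-1)\qquad\text{in }R[\theta].
\end{equation}
Since $R[\theta]$ is free over $R$, the set $Y$ is Diophantine. It contains each
$a\in\Z$: let $u$ be a positive power of $\eta$ that is $1$ modulo $G(a)$, and
let $v=u^a$.

We claim that $Y-F$ is finite. Let $a\in Y-F$, so that $b:=a-\bar a\ne0$.
Subtracting the second relation in \eqref{E:vertical} from its conjugate gives
$u-1\mid b$. So each $g(a+j)$ divides $b$ in $R[\theta]$, and hence in $R$. Each
of the $n$ embeddings of $K$ sends at most one of the $n+1$ numbers $a+j$ into
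the disc $|t|<c$. Therefore for some $j\in J$ the element $y=g(a+j)$ has absolute
value at least $1$ at every archimedean place. By \eqref{E:noroot} the same holds
at every prime of $\calS$. At every other prime, the absolute value of $y$ is at
least that of $b$. Thus $h(1/y)\le h(1/b)$, which gives
$d\,h(a)\le2h(a)+O(1)$. As $d\ge3$, the claim follows from Northcott's theorem.

So $Y\cap F$ is Diophantine and contains $\Z$. Fix a $\Q$-basis $(\omega_i)$ of
$F$. An element $x\in R$ lies in $F$ if and only if $a_0x=\sum a_i\omega_i$ for
some $a_0,a_1,\ldots\in Y\cap F$ with $a_0\ne0$.
\end{proof}

\subsection{A closed discrete Diophantine set}

\begin{proof}[Proof of Theorem~\ref{T:norm}]
Let $L$ be an imaginary quadratic field in which $p$ splits, let $M=FLM_2$, and
let $\sigma$ generate $\Gal(M/FL)$. Then $M/F$ is abelian of degree $2d$, and
$\pp_F$ splits completely in it. Choose an $F$-basis $e_1,\dots,e_{2d}$ of $M$
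whose $\OO_F$-span contains $\OO_M$. Let $V$ be the set of
$\vec a\in(R\cap F)^{2d}$ such that $z=\sum a_ie_i$ satisfies
\begin{equation}
\label{E:norms}
z\bar z=1,\qquad N_{M/FL}(z)=1.
\end{equation}
By Proposition~\ref{P:real}, $V$ is Diophantine over $R$.

The set $V$ is infinite. Indeed, let $\pi$ generate a positive power of a prime
of $M$ above $\pp_F$, and put $z=(\pi/\bar\pi)/\sigma(\pi/\bar\pi)$. Since $\pp_F$
splits completely, $z$ has positive valuation at that prime, so its powers are
distinct. They satisfy \eqref{E:norms}, and their coordinates are integral away
from $\pp_F$.

Put $\|\vec a\|=\max_i\|a_i\|_\pp$. We claim that for each $B$ only finitely many
$\vec a\in V$ have $\|\vec a\|\le B$. At archimedean places $z$ has absolute
value $1$, by the first equation. At primes above $\calW$ it is a unit, by the
second equation: the primes of $FL$ above $\calW$ have residue degree prime to
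$d$, so they are inert in $M$. At primes above $\pp_F$ it is bounded in terms of
$B$. At any other prime the $a_i$ are integral, so $z$ is no larger than the
largest $e_i$. Hence $z$ has bounded height, and the claim follows.

Let $\Phi$ be a form of degree $2d$ in $2d$ variables over $\OO_F$ that lifts a
norm form of the degree-$2d$ extension of $\OO_F/\pp_F$. That norm form has no
nontrivial zero over $\OO_F/\pp_F$, so $\|\Phi(\vec a)\|_\pp=\|\vec a\|^{2d}$ for
all $\vec a\in F^{2d}$. Thus $\Phi(V)$ is an infinite Diophantine subset of $R$
with only finitely many elements in each bounded subset of $K_\pp$. Such a set is
closed and discrete.
\end{proof}

\section{Using an Elliptic Curve of Rank One}

\subsection{Notation}

\begin{itemize}
\item $K$ is a number field, and $E\colon y^2=x^3+ax+b$ is an elliptic curve of
rank $1$ over $K$, with $a,b\in\OO_K$.
\item $\tau$ is the order of the torsion subgroup of $E(K)$, and $Q$ generates
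the infinite cyclic group $\tau E(K)$.
\item $\calS_\bad$ is the finite set of primes that are ramified over $\Q$ or
divide $2(4a^3+27b^2)$. The other primes are called {\em good}.
\item $\F_\pp$ is the residue field of $\pp$, and $\norm\pp=\#\F_\pp$. Trivially
$\#E(\F_\pp)\le3\norm\pp$ for good $\pp$.
\item $\calP_K$ is listed in a fixed computable order of nondecreasing norm.
\end{itemize}
We use Chebotarev's theorem in the following form
\cite[Th\'eor\`eme~1]{serre1981}: if $\Gamma$ is the group of a finite Galois
extension of number fields and $Z\subseteq\Gamma$ is stable under conjugation,
then the number of primes of norm at most $X$ with Frobenius class in $Z$ is
$(\#Z/\#\Gamma+o(1))X/\log X$. The theory of the canonical height
\cite[VIII.9.3]{AEC}, applied to the even function $y^2$, gives $c>0$ such that
\begin{equation}
\label{E:height}
h(y(nQ))=cn^2+O(1)\qquad\text{for $n\ge1$.}
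\end{equation}

\subsection{Valuations of coordinates}

\begin{lemma}
\label{L:formal}
Let $\pp$ be good, let $T\in E(K)$ have infinite order, and let $k\ge1$.
\begin{enumerate}
\item If $T$ reduces to $O$ modulo $\pp$, then
$\ord_\pp x(kT)=\ord_\pp x(T)-2\ord_\pp k$.
\item We have $\ord_\pp y(T)>0$ if and only if $T$ has order $2$ modulo $\pp$. In
that case $\ord_\pp y(kT)=\ord_\pp y(T)+\ord_\pp k$ for odd $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pp$ is odd and unramified, the formal logarithm is an isomorphism from
the kernel of reduction in $E(K_\pp)$ to the additive group of the maximal ideal,
and $\ord_\pp x(T)=-2\ord_\pp\log T$ \cite[IV.6.4, VII.2.2]{AEC}. This gives~(1).
The first statement of (2) is clear. If $T$ has order $2$ modulo $\pp$, then
$3x(T)^2+a$ is a unit at $\pp$, so the duplication formula gives
$\ord_\pp x(2T)=-2\ord_\pp y(T)$. The same holds for $kT$. Now apply (1) to $2T$.
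\end{proof}

\subsection{Reductions of prescribed order}

The second half of the next proof is Silverman's count of primitive divisors
\cite{silverman1988}; see \cite{CH} for number fields. The first half, which
takes the place of Siegel's theorem, is Runge's method. Denominators are also
split by passing to a multiple of a point in \cite{EE} and \cite{EES}, for a
different purpose.

\begin{proposition}
\label{P:orders}
There is a positive multiple $P=rQ$ such that every odd $n\ge1$ is the order of
$P$ modulo some good prime.
\end{proposition}

\begin{proof}
Let $\calV$ consist of $\calS_\bad$ and the archimedean places, and let
$s=\#\calV$. For $T\in E(K)$ of infinite order, put
$\nu(T)=\sum_{\pp\text{ good}}\max(0,\ord_\pp y(T))\log\norm\pp$. Since
$h(y)=h(1/y)$,
\begin{equation}
\label{E:nu}
\nu(T)=h(y(T))-\sum_{v\in\calV}\log\max(1,\|y(T)\|_v^{-1}).
\end{equation}
The function $T\mapsto y(2^jT)$ vanishes exactly at the points of order
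$2^{j+1}$, so no two of these functions have a common zero. As each $E(K_v)$ is
compact, there is $\delta>0$ such that, for each $v\in\calV$ and $T\in E(K_v)$,
at most one $j\in\{0,\dots,s\}$ satisfies $\|y(2^jT)\|_v<\delta$. There are $s$
places and $s+1$ indices. So given an odd $n\ge1$, we can choose $j\le s$ with
$\|y(2^jnQ)\|_v\ge\delta$ for all $v\in\calV$. Put $Q'=2^jQ$ and $c'=4^jc$. By
\eqref{E:height} and \eqref{E:nu},
\[
\nu(nQ')\ge c'n^2-O(1),\qquad\text{while}\qquad
\nu(kQ')\le c'k^2+O(1)\quad\text{for all $k\ge1$,}
\]
with constants independent of $n$ and $k$.

Modulo a prime $\pp$ contributing to $\nu(nQ')$, the point $Q'$ has order $2n'$
for some $n'\mid n$. If $n'\ne n$, take a prime $\ell\mid n/n'$; then
Lemma~\ref{L:formal}(2) gives
$\ord_\pp y(nQ')=\ord_\pp y((n/\ell)Q')+\ord_\pp\ell$. Were this so for every
contributing $\pp$, we would have
\[
\nu(nQ')\le\sum_{\text{primes }\ell\mid n}
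\bigl(\nu((n/\ell)Q')+[K:\Q]\log\ell\bigr)\le\tfrac12c'n^2+O(\log n),
\]
because $\sum_{k\ge3}k^{-2}<1/2$. This is impossible for $n\ge n_0$, say, where we
take $n_0$ odd. So for odd $n\ge n_0$ there is a good prime modulo which $Q'$ has
order $2n$, and hence $2^{s+1}Q$ has order $n$. Applying this to the odd
multiples of $n_0$ shows that $r=2^{s+1}n_0$ works.
\end{proof}

Fix such a $P$. For good $\pp$, let $m(\pp)$ be the order of $P$ modulo $\pp$. Thus
a point $nP\ne O$ has coordinates integral at $\pp$ if and only if
$m(\pp)\nmid n$. The sets
\[
\calS_n=\{\,\pp\text{ good}: m(\pp)=n\,\}
\]
are pairwise disjoint. Each prime of $\calS_n$ is a pole of $y(nP)$, so $\calS_n$
can be computed from $n$, and $\#\calS_n=O(n^2)$ by \eqref{E:height}. For odd
$n$, let $\pp_n$ be the first prime of $\calS_n$.

\subsection{Density of the primes $\pp_\ell$}

\begin{lemma}
\label{L:matrix}
Let $q\ge7$ be prime, and let $G$ be a subgroup of $\GL_2(\F_q)$ containing
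$D=\{\,\diag(t,1):t\in\F_q^*\,\}$. There is a union $Y$ of at most six
$G$-conjugates of $D$ such that, for every $g\in G$, some element of $gY$ has $1$
as an eigenvalue.
\end{lemma}

\begin{proof}
For an idempotent matrix $e$ of rank $1$, put $D_e=\{\,e+t(1-e):t\in\F_q^*\,\}$.
Then $D=D_{e_0}$ for $e_0=\diag(0,1)$. We have
\[
\det\bigl(1-g(e+t(1-e))\bigr)
=\bigl(1-\tr(ge)\bigr)+t\det(g)\bigl(1-\tr(g^{-1}e)\bigr),
\]
as one checks for $e=e_0$ and deduces in general by conjugation. So $gD_e$
contains an element with eigenvalue $1$ provided that
\begin{equation}
\label{E:traces}
\tr(ge)\ne1\quad\text{and}\quad\tr(g^{-1}e)\ne1.
\end{equation}
Thus $D$ itself works for antidiagonal $g$. It also works for upper or lower
triangular $g$: take $t=1/g_{11}$. If $G$ has no other elements, we are done.

Otherwise some $G$-conjugate $e$ of $e_0$ is not diagonal. For $u=1,\dots,5$ put
$e^{(u)}=\diag(u,1)\,e\,\diag(u,1)^{-1}$. If $g$ is not triangular, then
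\[
\tr(ge^{(u)})=g_{11}e_{11}+g_{22}e_{22}+g_{21}e_{12}u+g_{12}e_{21}u^{-1}
\]
is a nonconstant Laurent polynomial in $u$, and it equals $1$ for at most two
values of $u$. The same is true for $g^{-1}$. Hence one of the five $e^{(u)}$
satisfies \eqref{E:traces}. Let $Y$ be the union of $D$ and the $D_{e^{(u)}}$.
\end{proof}

The inertia element in the next proof is the local starting point of Serre's
proof of the open image theorem \cite[\S1.11]{serre1972}. We need none of the
global part of that proof.

\begin{lemma}
\label{L:sieve}
Fix $C>0$. As $B\to\infty$, the upper density of the set of good $\pp$ for which
$\#E(\F_\pp)$ has no prime factor in $[C,B]$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of primes $q\ge7$ in $[C,B]$ that split completely in
$K(E[3])$ and lie below no prime of $\calS_\bad$. By Chebotarev's theorem,
$\sum_{q\in\Lambda}1/q\to\infty$ as $B\to\infty$. Let $\Gamma$ be the Galois group
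over $K$ of the field generated by the $E[q]$ for $q\in\Lambda$.

Let $q\in\Lambda$, and let $\qq$ be a prime of $K$ above $q$. The trace of
Frobenius at $\qq$ is $2$ modulo $3$, and by Hasse's bound its absolute value is
at most $2\sqrt q<q$. So it is prime to $q$, which means that $E$ is ordinary at
$\qq$. The kernel of reduction on $E[q]$, being the $q$-torsion of a formal group
of height $1$, is then a line, and inertia acts trivially on the quotient. By the
Weil pairing the determinant on $E[q]$ is the cyclotomic character, and this maps
inertia onto $\F_q^*$ because $\qq$ is unramified over $\Q$. So some inertia
element $\sigma\in\Gamma$ above $\qq$ acts on $E[q]$, in a suitable basis, as
$\diag(t,1)$ with $t$ a generator of $\F_q^*$. Since $E$ has good reduction at
$\qq$, the element $\sigma$ and its conjugates act trivially on $E[q']$ for all
other $q'\in\Lambda$ \cite[VII.4.1]{AEC}.

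Let $Z$ be the set of $\gamma\in\Gamma$ that fix no nonzero point of any $E[q]$
with $q\in\Lambda$. Let $Z_q$ be the set of $\gamma$ that fix a nonzero point of
$E[q]$, but of no other $E[q']$ with $q'\in\Lambda$. Lemma~\ref{L:matrix}, applied
to the image of $\Gamma$ in $\GL(E[q])$, gives a union $Y_q$ of at most six
conjugates of $\langle\sigma\rangle$ such that $\gamma Y_q$ meets $Z_q$ for each
$\gamma\in Z$. Hence $\#Z\le6q\,\#Z_q$. The sets $Z_q$ are disjoint, so
\[
\frac{\#Z}{\#\Gamma}\,\sum_{q\in\Lambda}\frac1q\le6.
\]
Finally, let $\pp$ be good and not above $\Lambda$. If its Frobenius class is not
in $Z$, then $E(\F_\pp)$ has a point of some order $q\in\Lambda$. So the upper
density in question is at most $\#Z/\#\Gamma$.
\end{proof}

The next deduction is the one made in \cite[\S9]{poonen}; see also
\cite[\S5]{EES}.

\begin{proposition}
\label{P:density}
The set $\{\,\pp_\ell:\ell\text{ an odd prime}\,\}$ has density $0$.
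\end{proposition}

\begin{proof}
Fix $B>C>0$, and let $X>BC$. If $\norm\pp_\ell\le X$, then
$\#E(\F_{\pp_\ell})=k\ell\le3X$ for some integer $k$. There are
$(3/C+o(1))X/\log X$ primes $\ell\le3X/C$. For any larger $\ell$ we have $k<C$ and
$\ell>B$, so $\pp_\ell$ lies in the set of Lemma~\ref{L:sieve}. Letting
$X\to\infty$ and then $B\to\infty$ bounds the upper density by $3/C$, and $C$ is
arbitrary.
\end{proof}

\subsection{Choice of the $\ell_i$}

Give the $k$-th prime of $K$ the {\em weight} $1/k$, and give a set of primes the
sum of the weights of its members. A set of finite weight has density $0$.
Indeed, its share of the first $N$ primes is at most $k/N$ plus the weight of its
members beyond the $k$-th prime, for any $k$.

\begin{lemma}
\label{L:light}
Let $\delta>0$. Every invertible residue class contains infinitely many primes
$\ell$ such that $\calS_\ell$ has weight less than $\delta$.
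\end{lemma}

\begin{proof}
The disjoint sets $\calS_\ell$ with $\ell\le X$ have $O(X^3)$ members in all, so
their total weight is $O(\log X)$. Hence only $O(\log X)$ of them have weight at
least $\delta$. But the class contains $\gg X/\log X$ primes $\ell\le X$.
\end{proof}

Fix good primes $\qq_1,\qq_2\notin\calS_1$ lying above distinct rational primes
$q_1,q_2$. Put
\[
M=4\,m(\qq_1)\,m(\qq_2),\qquad N_i=M\,q_1^{\,i}\,q_2^{\,i^2}\,k_i\quad(i\ge1),
\]
where $k_i$ is the largest divisor of $i!$ prime to $q_1q_2$. Let $\ell_i$ be the
least prime exceeding all earlier $\ell_j$ such that
\[
\ell_i\equiv1+N_i\pmod{q_1q_2N_i}
\qquad\text{and}\qquad
\text{$\calS_{\ell_i}$ has weight less than $2^{-i}$.}
\]
This prime exists by Lemma~\ref{L:light}, and a search finds it. Note that
$\ell_i>\max(M,2^i)$ and $\ell_i\equiv1\pmod M$.

\subsection{The sets $\calT_1$ and $\calT_2$}

\begin{proposition}
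\label{P:main}
Let $I\subseteq\Z_{\ge1}$ be recursive. There are disjoint recursive sets
$\calT_1,\calT_2\subseteq\calP_K$ of density $0$, with $\qq_1,\qq_2\in\calT_2$,
such that $\{\,\ell_iP:i\in I\,\}$ is a Diophantine subset of $\OO_{K,\calS}^2$
whenever $\calT_1\subseteq\calS\subseteq\calP_K-\calT_2$.
\end{proposition}

\begin{proof}
Let $\calL=\{\,\ell_i:i\in I\,\}$. Let $\calN$ consist of the odd primes outside
$\calL$ and the products of two members of $\calL$, equal or not. Then every odd
integer $n>1$ outside $\calL$ has a divisor in $\calN$. Put
\[
\calT_1=\calS_\bad\cup\calS_1\cup\bigcup_{\ell\in\calL}\calS_\ell,
\qquad
\calT_2=\{\qq_1,\qq_2\}\cup\{\,\pp_n:n\in\calN\,\}.
\]
These sets are disjoint, because $\{1\}\cup\calL$ contains neither $m(\qq_1)$, nor
$m(\qq_2)$, nor any member of $\calN$. They are recursive, because $\calL$ and
$\calN$ are recursive and $m(\pp)$ and $\pp_n$ are computable.

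The set $\calT_1$ has finite weight, so it has density $0$. Since
$2^{i+j}<\ell_i\ell_j\le3\norm\pp_{\ell_i\ell_j}$, only $O((\log X)^2)$ of the
primes $\pp_{\ell_i\ell_j}$ have norm at most $X$. With
Proposition~\ref{P:density}, this shows that $\calT_2$ has density $0$.

Let $A$ be the set of points of $P+4r\tau E(K)$, other than $P$, with coordinates
in $\OO_{K,\calS}$. It is Diophantine by Lemma~\ref{L:basic} and the formulas for
the group law. Its members are the points $nP$ with $n\equiv1\pmod4$ and $n\ne1$
such that $m(\pp)\nmid n$ for all $\pp\notin\calS$. Every $n\in\calL$ qualifies,
because $\calT_1\subseteq\calS$. Conversely, if $n$ qualifies, then it has no
divisor in $\calN$, because $\calS$ avoids $\calT_2$. So $|n|\in\calL$, and $n>0$
by the congruence modulo $4$. Thus $A=\{\,\ell_iP:i\in I\,\}$.
\end{proof}

\subsection{Discreteness}
\label{S:discrete}

\begin{proof}[Proof of Theorem~\ref{T:elliptic}(1)]
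The numbers $\xi_i=x(\ell_iP)$ differ from one another and from $x(P)$. Every
positive integer divides $\ell_i-1$ for all large $i$. If $v$ is finite, then
$E(K_v)$ is profinite, so $\ell_iP\to P$ and $\xi_i\to x(P)$ in $K_v$. The terms
of a convergent sequence that omits its limit form a discrete set. Hence every
set of $\xi_i$'s is discrete at all finite places.

Now let $v$ be archimedean. We claim that each infinite recursive
$I\subseteq\Z_{\ge1}$ has an infinite recursive subset $I'$ such that
$\{\,\xi_i:i\in I'\,\}$ is discrete in $K_v$. If $I'=I$ does not work, fix
$i_0\in I$ such that $\xi_{i_0}$ is a limit point of $\{\,\xi_i:i\in I\,\}$. For
$k\ge1$, let $i_k$ be the least $i\in I$ with $i>i_{k-1}$ and
$\|\xi_i-\xi_{i_0}\|_v<1/k$. Inequalities between real algebraic numbers are
decidable, so $I'=\{i_1,i_2,\dots\}$ is recursive; the one integer $i_0$ is built
into the algorithm. The sequence $(\xi_{i_k})_{k\ge1}$ converges to $\xi_{i_0}$
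and omits it, which proves the claim.

Starting from $\Z_{\ge1}$, apply the claim to each of the finitely many
archimedean places in turn. We obtain an infinite recursive $I$ such that
$\{\,\xi_i:i\in I\,\}$ is discrete at every place. Apply
Proposition~\ref{P:main} to $I$ and project to the $x$-coordinate.
\end{proof}

\subsection{The model of $\Z$}
\label{S:model}

\begin{proof}[Proof of Theorem~\ref{T:elliptic}(2)]
Apply Proposition~\ref{P:main} with $I=\Z_{\ge1}$, and represent $i\ge1$ by the
point $\ell_iP$. The number
\[
u_i=\frac{x(MP)}{x(\ell_iP-P)}
\]
is the value at that point of a fixed rational function. The point $MP$ reduces
to $O$ modulo $\qq_1$ and $\qq_2$, and $(\ell_i-1)/M$ is exactly divisible by
$q_1^{\,i}$ and by $q_2^{\,i^2}$. So Lemma~\ref{L:formal}(1) gives
\[
\ord_{\qq_1}u_i=2i,\qquad \ord_{\qq_2}u_i=2i^2.
\]
Since $(i+j)^2+k^2+1-i^2-j^2-(k+1)^2=2(ij-k)$, it follows that
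\[
i+j=k\iff\ord_{\qq_1}\frac{u_iu_j}{u_k}=0,
\qquad
ij=k\iff\ord_{\qq_2}\frac{u_{i+j}\,u_k\,u_1}{u_i\,u_j\,u_{k+1}}=0.
\]
As $\qq_1,\qq_2\notin\calS$, Lemma~\ref{L:basic} (applied to a fraction and its
inverse) shows that having valuation $0$ at either prime is a Diophantine
condition. So the first equivalence defines addition on the points $\ell_iP$.
The second, which uses addition to obtain $i+j$ and $k+1$, then defines
multiplication.

Finally, represent $n\in\Z$ by the pair $(\ell_iP,\ell_jP)$, where $i-j=n$ and
$\min(i,j)=1$. These pairs form a Diophantine set. After negative terms are moved
to the other side, the relations $n+n'=n''$ and $nn'=n''$ become equations
between sums of products of positive integers, so they too are Diophantine.
\end{proof}

\end{document}
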